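\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Sma}{\mathcal S_{ma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}{\Large\sc Optimal Aleksandrov-type maximum principles\\ in Carnot groups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Balogh, Calogero and Krist\'aly proved an Aleksandrov-type maximum principle for $H$-convex functions on Euclidean convex domains of Heisenberg groups. We prove it on every horizontally bounded open set of every Carnot group, and we strengthen it to a global Lipschitz estimate for $|u|^m$, where $m$ is the rank. The constant is explicit and is the smallest one depending only on $m$. On convex domains of $\Hh^n$ we also replace the horizontal normal mapping by the Monge--Amp\`ere integral, the setting in which Garofalo and Tournier asked for a positive power of the distance to the boundary. For $n\ge2$ the estimate holds with the optimal power one. For $n=1$ no positive power is possible, and the optimal rate on the Kor\'anyi ball is logarithmic.
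\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $u$ be a convex function vanishing continuously on the boundary of a bounded convex domain $\Omega\subset\R^m$. Aleksandrov's maximum principle \cite[Theorem 1.4.2]{Gu} states that
\begin{equation}\label{eucl}
|u(\xi)|^m\le C_m\dist(\xi,\partial\Omega)\,\diam(\Omega)^{m-1}\,\Leb^m(\partial u(\Omega)).
\end{equation}
For $u\in C^2$ the last factor equals $\int_\Omega\det D^2u$. In the Heisenberg group $\Hh^n$ one considers $H$-convex functions, which are convex along horizontal lines \cite{DGN,LMS}. The two expressions for the last factor then lead to two different problems.

The integral version was studied first. Guti\'errez and Montanari \cite[Theorem 5.5]{GM} proved on the Kor\'anyi ball $B\subset\Hh^1$ that
\begin{equation}\label{GMest}
|u(\xi)|^2\le c(\xi)\int_B\Sma(u),\qquad \Sma(u)=\det S_u+12u_t^2,
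\end{equation}
where $S_u$ is the symmetrized horizontal Hessian. Their factor $c(\xi)$ blows up at $\partial B$. Garofalo and Tournier \cite{GT} obtained related results, also in $\Hh^2$, and asked for an estimate which decays like a positive power of the distance to the boundary; see the account in \cite[\S1.1]{BCK}.

Balogh, Calogero and Krist\'aly \cite[Theorem 1.3]{BCK} found such an estimate by using instead the horizontal normal mapping $\partial_Hu$ of \cite{DGN,CP}. On horizontally bounded, Euclidean convex domains of $\Hh^n$ they proved
\begin{equation}\label{BCKest}
|u(\xi)|^{2n}\le C_n\dist(\xi,\partial\Omega)\,\diam_{HS}(\Omega)^{2n-1}\,\Leb^{2n}_{HS}(\partial_Hu(\Omega)).
\end{equation}
The subscript $HS$ indicates a supremum over horizontal slices. Their proof relies on Euclidean supporting hyperplanes and on the explicit position of the horizontal planes of $\Hh^n$. They announced work on general Carnot groups, which to our knowledge has not appeared. They also showed that the last factor of \eqref{BCKest} can be infinite while $\int\Sma(u)$ is finite \cite[Proposition 5.1]{BCK}. Thus \eqref{BCKest} leaves the boundary behavior in \eqref{GMest} undecided.

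\subsection{Statements of main results}

Let $\G$ be a Carnot group whose first layer has dimension $m\ge2$; we call $m$ the rank. Distances refer to the Carnot--Carath\'eodory metric $d$. Let $\omega_k$ be the volume of the unit ball of $\R^k$, and put
$$\kappa_m=\frac{m^2}{2^{m-1}\omega_{m-1}}.$$
For example, $\kappa_2=1$. The remaining notation is explained in Section \ref{sec2}.

\begin{theorem}[Maximum principle in Carnot groups]\label{T1}
Let $\Omega\subset\G$ be open and horizontally bounded. Let $u\in C(\overline\Omega)$ be $H$-convex, with $u=0$ on $\partial\Omega$. Then, for all distinct $\xi,\zeta\in\overline\Omega$,
\begin{equation}\label{lip}
\bigl||u(\xi)|^m-|u(\zeta)|^m\bigr|\le\kappa_m\,d(\xi,\zeta)\,\diam_{HS}(\Omega)^{m-1}\,\Leb^m_{HS}(\partial_Hu(\Omega)).
\end{equation}
In particular, for all $\xi\in\Omega$,
\begin{equation}\label{point}
|u(\xi)|^m\le\kappa_m\dist(\xi,\partial\Omega)\,\diam_{HS}(\Omega)^{m-1}\,\Leb^m_{HS}(\partial_Hu(\Omega)).
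\end{equation}
\end{theorem}

No convexity of $\Omega$ is assumed, and the constant does not depend on the step. The idea is to bound $|u|^{m-1}|\nabla_Hu|$ on each slice separately and then integrate along horizontal curves. This avoids the Harnack inequality and the study of neighboring planes used in \cite{BCK}. The integration costs a factor $m$ compared with the Euclidean cone argument. This factor is necessary.

\begin{theorem}[Optimality of the constant]\label{T2}
Let $m\ge2$ and $\kappa<\kappa_m$.
\begin{itemize}
\item[{\rm(i)}] In every Carnot group of rank $m$, inequality \eqref{lip} fails with $\kappa$ in place of $\kappa_m$, and \eqref{point} fails with $\kappa/m$.
\item[{\rm(ii)}] In some free Carnot group of rank $m$, inequality \eqref{point} fails with $\kappa$ in place of $\kappa_m$.
\end{itemize}
In all cases the domain can be chosen $H$-convex.
\end{theorem}

We next turn to the integral version in $\Hh^n$. We use the determinant of the unsymmetrized horizontal Hessian $[X_iX_ju]$. For $H$-convex functions it is comparable to $\Sma(u)$; see \eqref{compar}.

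\begin{theorem}[Maximum principle with the Monge--Amp\`ere integral]\label{T3}
Let $\Omega\subset\Hh^n$ be open, bounded and Euclidean convex. Let $u\in C(\overline\Omega)\cap C^2(\Omega)$ be $H$-convex, with $u=0$ on $\partial\Omega$. If $n\ge2$, then $|u|^{2n}$ is Lipschitz with constant $C_n\diam_{HS}(\Omega)^{2n-3}\int_\Omega\det[X_iX_ju]$, whenever this is finite. In particular,
\begin{equation}\label{MA}
|u(\xi)|^{2n}\le C_n\dist(\xi,\partial\Omega)\,\diam_{HS}(\Omega)^{2n-3}\int_\Omega\det[X_iX_ju],\qquad\xi\in\Omega.
\end{equation}
If $n=1$, then $\sup_\Omega|u|^2\le C_1\int_\Omega\det[X_iX_ju]$. The constants depend only on $n$.
\end{theorem}

The power of the distance in \eqref{MA} is optimal; see \S\ref{sec52}. In $\Hh^1$ there is no such power, even on the ball.

\begin{theorem}[Optimal rate in $\Hh^1$]\label{T4}
Let $B=\{|z|^4+t^2<1\}\subset\Hh^1$. There is an absolute constant $C$ such that every $H$-convex $u\in C^2(\overline B)$ with $u=0$ on $\partial B$ satisfies
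\begin{equation}\label{log}
|u(\xi)|^2\le\frac{C}{\log\bigl(2/\dist(\xi,\partial B)\bigr)}\int_B\Sma(u),\qquad\xi\in B.
\end{equation}
Conversely, there are such functions $u_j\in C^\infty(\overline B)$ and points $\xi_j\to\partial B$ with
$$u_j(\xi_j)\le-1,\qquad\int_B\Sma(u_j)\le C\log\bigl(2/\dist(\xi_j,\partial B)\bigr).$$
\end{theorem}

For the Monge--Amp\`ere integral, the question of Garofalo and Tournier therefore has a positive answer when $n\ge2$ and a negative answer when $n=1$. In particular, the inequality with linear decay considered in \cite[\S5.3]{BCK} is false.

Two points remain open. For a fixed group we only show that the best constant in \eqref{point} lies in $[\kappa_m/m,\kappa_m]$. We also do not know whether the convexity of $\Omega$ is needed in Theorem \ref{T3}.

Section \ref{sec2} contains the definitions, and Section \ref{sec3} the two comparison results we need. The estimates are proved in Section \ref{sec4}, and their optimality in Section \ref{sec5}.

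\section{Preliminaries}\label{sec2}

\subsection{Horizontal slices in Carnot groups}

We identify the first layer of the Lie algebra of $\G$ with the Euclidean space $\R^m$. Let ${\rm Pr}_1:\G\to\R^m$ be the canonical homomorphism. The horizontal lines are the curves $s\mapsto\xi\exp(sv)$ with $v\in\R^m$, and $H_\xi=\xi\exp(\R^m)$. A function on an open set $\Omega$ is {\it $H$-convex} if it is convex on every horizontal segment contained in $\Omega$. The set $\Omega$ is $H$-convex if it contains every horizontal segment whose endpoints it contains.

\begin{definition}\rm
For $\xi\in\Omega$ let
\begin{align*}
K_\xi&=\{v\in\R^m:\xi\exp(sv)\in\Omega\text{ for all }s\in[0,1]\},\qquad\Omega_\xi=\xi\exp(K_\xi),\\
\partial_Hu(\xi)&=\{p\in\R^m:u(\xi\exp v)\ge u(\xi)+p\cdot v\text{ for all }v\in K_\xi\}.
\end{align*}
We put
$$\diam_{HS}(\Omega)=\sup_{\xi\in\Omega}\diam K_\xi,\qquad
\Leb^m_{HS}(\partial_Hu(\Omega))=\sup_{\xi\in\Omega}\Leb^m(\partial_Hu(\Omega_\xi)),$$
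and call $\Omega$ {\it horizontally bounded} if $\diam_{HS}(\Omega)<\infty$.
\end{definition}

The set $K_\xi$ is open and star-shaped, but need not be convex. If $\Omega$ is $H$-convex, then $\Omega_\xi=\Omega\cap H_\xi$, so the subdifferential and the slicing measure are those of \cite{BCK}. That paper uses the Kor\'anyi metric. This metric is equivalent to $d$, and the slicing diameter it defines is at least as large as ours. Hence \eqref{point} contains \eqref{BCKest}.

The following facts are known for $H$-convex domains; see \cite{CP,CP2,BCK}.

\begin{proposition}\label{usc}
If $u$ is continuous and $H$-convex on $\Omega$, then $\partial_Hu$ is locally bounded, has closed graph, and has nonempty convex values.
\end{proposition}

{\it Proof.} By convexity along rays, $p\in\partial_Hu(\xi)$ as soon as the defining inequality holds for small $v$. Locally in $\xi$, the sets $K_\xi$ contain a fixed ball $\{|v|\le r\}$. This gives every assertion except nonemptiness.

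Let $u_j(\zeta)=\int\varphi_j(g)u(g\zeta)\,dg$, where $\varphi_j\ge0$ are mollifiers. For large $j$, the smooth function $u_j$ is convex on the segments from $\xi$ to $\xi\exp v$, $|v|\le r$. Thus $u_j(\xi\exp v)\ge u_j(\xi)+\nabla_Hu_j(\xi)\cdot v$ for these $v$. The vectors $\nabla_Hu_j(\xi)$ are therefore bounded, and any limit point belongs to $\partial_Hu(\xi)$.\qed

In particular, $\partial_Hu(\Omega_\xi)$ is $\sigma$-compact, hence measurable.

\begin{lemma}\label{integrate}
Let $\Omega$ and $u$ be as in Theorem \ref{T1}. Then $u\le0$. If $|u(\xi)|^{m-1}|p|\le A$ for all $\xi\in\Omega$ and $p\in\partial_Hu(\xi)$, then $|u|^m$, extended by zero, is $mA$-Lipschitz on $\G$.
\end{lemma}

{\it Proof.} A horizontal line with unit direction $v$ meets $\Omega$ in bounded open intervals. On each of them $u$ is convex and vanishes at the ends, so $u\le0$. Wherever the derivative of $u$ along the line exists, it equals $p\cdot v$ for any horizontal subgradient $p$ at that point. Hence $|u|^m$ is $mA$-Lipschitz on each interval, and so on the whole line.

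The same bound follows along horizontal polygons. It passes to all horizontal curves by continuity, on approximating the velocity in $L^1$ by step functions.\qed

\subsection{The Monge--Amp\`ere operator in Heisenberg groups}

Let $m=2n$. We write $\Hh^n=\R^m\times\R$ and $z=(x,y)$, with
$$(z,t)(z',t')=(z+z',\,t+t'+J(z,z')),\qquad J(z,z')=2(y\cdot x'-x\cdot y').$$
The matrix $[J(e_i,e_j)]$ is also denoted by $J$. With $a_i=J(z,e_i)$, the horizontal fields and the contact form are
$$X_i=\partial_{z_i}+a_i\partial_t,\qquad\theta=dt-\sum_i a_i\,dz_i.$$
Left translations are affine maps of determinant one, and horizontal lines are Euclidean lines. For $u\in C^2$,
$$[X_iX_ju]=S_u+u_tJ,\qquad S_u=[D^2u(X_i,X_j)],$$
and $u$ is $H$-convex exactly when $S_u\ge0$.

For symmetric $S$ write $\det(S+\lambda J)=\sum_{k=0}^n\sigma_k(S)\lambda^{2k}$, and define
$$\Sma(u)=\sum_{k=0}^n(2k+1)\,\sigma_k(S_u)\,u_t^{2k}.$$
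For $n=1$ this is the operator in \eqref{GMest}. We have
\begin{equation}\label{mono}
0\le S\le S'\quad\Longrightarrow\quad0\le\sigma_k(S)\le\sigma_k(S').
\end{equation}
Indeed, let $S\ge0$ and let $A$ be skew-symmetric, in any dimension. Then $\det(S+\lambda A)$ has nonnegative coefficients: diagonalize $S$ and use that the principal minors of $A$ are nonnegative. Adding $e\otimes e$ to $S$ increases $\det(S+\lambda J)$ by $|e|^2$ times a determinant of this kind on $e^\perp$. This proves \eqref{mono}. Consequently, for $H$-convex $u$,
\begin{equation}\label{compar}
0\le\det S_u\le\det[X_iX_ju]\le\Sma(u)\le(2n+1)\det[X_iX_ju].
\end{equation}

\section{Comparison principles}\label{sec3}

\subsection{Comparison lemma for the horizontal normal mapping}

The next lemma adapts the topological argument of \cite[Theorem 3.1]{BCK} to star-shaped slices. We use Kakutani's theorem in place of degree theory, and no cone function is needed.

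\begin{lemma}\label{slopes}
Let $\Omega$ and $u$ be as in Theorem \ref{T1}, and let $u(\xi)=-h<0$. If $q\in\R^m$ satisfies $\sup_{v\in K_\xi}q\cdot v<h$, then $q\in\partial_Hu(\Omega_\xi)$.
\end{lemma}

{\it Proof.} Choose $\eps\in(0,h)$ with $\sup_{K_\xi}q\cdot v<h-\eps$. The set
$$U=\{v\in K_\xi:u(\xi\exp v)<-\eps\}$$
is open and bounded, and contains $0$. It is star-shaped by $H$-convexity. If $v\in\overline U$, then the points $\xi\exp(sv)$, $0\le s\le1$, lie in $\overline\Omega\cap\{u\le-\eps\}\subset\Omega$. Hence $\overline U\subset K_\xi$.

Let $v\in\partial U$ and $p\in\partial_Hu(\xi\exp v)$. Then $u(\xi\exp v)=-\eps$. The subgradient inequality in the direction $-v$ gives $p\cdot v\ge h-\eps$, so
\begin{equation}\label{outward}
(p-q)\cdot v>0.
\end{equation}
Define $\Gamma(v)=\partial_Hu(\xi\exp v)-q$ on $U$, and $\Gamma(v)=\{v\}$ outside $\overline U$. On $\partial U$ let $\Gamma(v)$ be the convex hull of these two sets. By Proposition \ref{usc}, the map $v\mapsto v-\Gamma(v)$ has closed graph, nonempty convex values and bounded range. Kakutani's fixed point theorem on a large ball gives $v$ with $0\in\Gamma(v)$.

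If $v\notin U$, then $w\cdot v>0$ for all $w\in\Gamma(v)$, by \eqref{outward}. Thus $v\in U$, and $q\in\partial_Hu(\xi\exp v)$.\qed

\subsection{Comparison of Monge--Amp\`ere integrals}

Monotonicity results of the following kind are due to Guti\'errez and Montanari \cite{GM} for $n=1$, to Garofalo and Tournier \cite{GT} for $n=2$, and to Trudinger and Zhang \cite{TZ} in general. We include a short proof of the form we use.

\begin{proposition}\label{comparison}
Let $u,v\in C^2(\Omega)$ be $H$-convex on an open set $\Omega\subset\Hh^n$. If $\{u<v\}$ is relatively compact in $\Omega$, then
$$\int_{\{u<v\}}\Sma(v)\le\int_{\{u<v\}}\Sma(u).$$
\end{proposition}

{\it Proof.} {\bf Step 1.} We show that $\Sma$ is a divergence. For smooth $u$ put $F_j=X_ju$, $M=[X_iX_ju]$ and $\Phi=dF_1\wedge\dots\wedge dF_m$. Let $\Phi_j$ be $(-1)^{j-1}$ times the same product with $dF_j$ omitted. Writing ${\rm vol}$ for the volume form, we have
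$$\Phi_j\wedge dF_k=-\delta_{jk}\Phi,\qquad\Phi\wedge\theta=\det M\,{\rm vol},\qquad dz_i\wedge\Phi_j\wedge\theta=({\rm cof}\,M)_{ij}\,{\rm vol}.$$
Since $du=\sum F_k\,dz_k+u_t\theta$, we also have $d(u_t\theta)=-\sum dF_k\wedge dz_k$. Using $da_j=\sum_iJ_{ij}\,dz_i$, we get
\begin{align*}
d\Bigl(t\Phi+\sum_ja_j\Phi_j\wedge u_t\theta\Bigr)
&=\Phi\wedge\theta+u_t\sum_jda_j\wedge\Phi_j\wedge\theta\\
&=\Bigl(\det M+u_t\sum_{i,j}J_{ij}({\rm cof}\,M)_{ij}\Bigr){\rm vol}=\Sma(u)\,{\rm vol}.
\end{align*}
By Stokes' theorem and approximation,
\begin{equation}\label{null}
\int_\Omega\bigl(\Sma(u+\varphi)-\Sma(u)\bigr)=0\qquad\text{for all }u\in C^2(\Omega),\ \varphi\in C_c^2(\Omega).
\end{equation}

{\bf Step 2.} Let $w=v-u$ and
$$L\varphi=\int_0^1\frac{d}{d\eps}\Big|_{\eps=0}\Sma(u+sw+\eps\varphi)\,ds={\rm tr}(bS_\varphi)+c\,\varphi_t.$$
Then $Lw=\Sma(v)-\Sma(u)$. The symmetric matrix $b$ is nonnegative by \eqref{mono}, and $\int L\varphi=0$ for $\varphi\in C^2_c(\Omega)$ by \eqref{null}. If $\chi$ is smooth, convex and zero on $(-\infty,0]$, it follows that
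$$0=\int_\Omega L(\chi(w))\ge\int_\Omega\chi'(w)\,Lw.$$
Now let $\chi'$ increase to the indicator function of $(0,\infty)$.\qed

\section{Aleksandrov-type maximum principles}\label{sec4}

\subsection{Maximum principle in Carnot groups}

\begin{proposition}[Gradient estimate on a slice]\label{gradient}
Let $\Omega$ and $u$ be as in Theorem \ref{T1}. For all $\xi\in\Omega$ and $p\in\partial_Hu(\xi)$,
$$|u(\xi)|^{m-1}|p|\le\frac{\kappa_m}{m}\,(\diam K_\xi)^{m-1}\,\Leb^m(\partial_Hu(\Omega_\xi)).$$
\end{proposition}

{\it Proof.} We may assume that $h=-u(\xi)>0$ and $p\ne0$. Put $D=\diam K_\xi$ and $s(q)=\sup_{K_\xi}q\cdot v$. Consider the convex body $P=\{q:s(q)\le h\}$. By Lemma \ref{slopes}, its interior lies in $\partial_Hu(\Omega_\xi)$. Moreover $p\in P$, because
$$p\cdot v\le u(\xi\exp v)+h\le h\qquad\text{for }v\in K_\xi.$$
For a unit vector $e$ we have $s(e)+s(-e)\le D$. By convexity of $s\mapsto s^{1-m}$,
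$$\tfrac12\bigl(s(e)^{1-m}+s(-e)^{1-m}\bigr)\ge(2/D)^{m-1}.$$
The radial function of $P$ is $h/s(e)$. Polar coordinates in $p^\perp$ therefore give
$$\Leb^{m-1}(P\cap p^\perp)\ge\omega_{m-1}(2h/D)^{m-1}.$$
Since $P$ contains the cone with this base and with vertex $p$,
$$\Leb^m(\partial_Hu(\Omega_\xi))\ge\Leb^m(P)\ge\frac{|p|}{m}\,\omega_{m-1}\Bigl(\frac{2h}{D}\Bigr)^{m-1}.$$
This is the assertion.\qed

{\it Proof of Theorem \ref{T1}.} Proposition \ref{gradient} and Lemma \ref{integrate} give \eqref{lip}. Taking the infimum over $\zeta\in\partial\Omega$ gives \eqref{point}.\qed

\subsection{Maximum principle with the Monge--Amp\`ere integral}

In this subsection $m=2n$, and the positive constants $c,C$ depend only on $n$.

\begin{proposition}\label{ellipsoid}
Let $\Omega$ and $u$ be as in Theorem \ref{T3}, and let $\xi\in\Omega$. There is an open ellipsoid in $K_\xi$, centered at $0$, whose semi-axes $v_1,\dots,v_m$ satisfy
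$$|u(\xi)|^m\le C\,\frac V\tau\int_\Omega\Sma(u),\qquad V=|\det(v_1,\dots,v_m)|,\quad\tau=\max_{i,j}|J(v_i,v_j)|.$$
\end{proposition}

{\it Proof.} We may assume that $\xi=0$ and $h=-u(0)>0$.

{\bf Step 1.} We construct a comparison function. Let $\Omega^\circ\subset\R^{m+1}$ be the polar body of $\Omega$. As in Auerbach's lemma, choose $q_0,\dots,q_m\in\Omega^\circ$ maximizing $|\det(q_0,\dots,q_m)|$. Put
$$Q(\zeta)=(m+1)\sum_{i=0}^m(q_i\cdot\zeta)^2.$$
By Cramer's rule, each $q\in\Omega^\circ$ is a combination of the $q_i$ with coefficients in $[-1,1]$. Thus $|q\cdot\zeta|\le Q(\zeta)^{1/2}$, and so $\{Q<1\}\subset\Omega$. The convex function
$$v(\zeta)=\frac h4\Bigl(\frac1{3(m+1)}\sum_{i=0}^me^{q_i\cdot\zeta}-1\Bigr)$$
satisfies $-h/4<v\le-ch$ on $\Omega$. Hence $\{u<v\}$ is relatively compact in $\Omega$. Also $D^2v\ge chQ$ on $\{Q<1\}$.

Let $v_1,\dots,v_m$ be the semi-axes of $\{z:Q(z,0)<1\}\subset K_0$, numbered so that $\tau=|J(v_1,v_2)|$. Complete the vectors $(v_i,0)$ to a $Q$-orthonormal basis by $w=(z_w,T)$, with $T>0$. We use the coordinates
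$$\zeta=(z,t)=s_0w+\sum_{i=1}^ms_i(v_i,0),\qquad d\zeta=VT\,ds,\qquad t=s_0T.$$
Put
$$g_0=\theta_\zeta(w)=T-J(z,z_w),\qquad g_1=\theta_\zeta(v_1,0)=J(v_1,z).$$
The frame $X_1,\dots,X_m,\partial_t$ has determinant one, and $\theta$ is the last element of its dual frame. Cramer's rule gives $\det[Q(X_i,X_j)]=\det Q\cdot Q^{-1}(\theta,\theta)$. Since $\det Q=(VT)^{-2}$, we obtain
\begin{equation}\label{detv}
\Sma(v)\ge\det S_v\ge ch^m\,\frac{g_0^2+g_1^2}{V^2T^2}\qquad\text{on }\{Q<1\}.
\end{equation}

{\bf Step 2.} We find a large subset of $\{u<v\}$. Let $\gamma=1/(4\sqrt{m+1})$ and
\begin{align*}
R&=\bigl\{|s_i|\le\gamma\text{ for }i\ge1,\ |s_0|\le\tfrac\gamma4\min\{1,\tau/T\}\bigr\}\subset\{Q\le1/16\},\\
A&=\{\zeta\in R:|g_1|\ge\gamma\tau/2,\ g_0\ge T\}.
\end{align*}
The function $g_1$ is linear and $|\partial_{s_2}g_1|=\tau$. So the first condition defining $A$ holds on a centrally symmetric subset of $R$ with at least half its volume. Since $g_0-T$ is odd, the second condition holds on at least half of that subset. Therefore
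\begin{equation}\label{volA}
\Leb^{m+1}(A)\ge cV\min\{T,\tau\}.
\end{equation}

Let $\zeta=(z,t)\in A$. Then $|t|\le\gamma\tau/4$, so $\lambda=t/g_1$ lies in $[-1/2,1/2]$. The point $\zeta'=(\lambda v_1,0)$ satisfies $u(\zeta')\le-h/2$, because $(\pm v_1,0)\in\overline\Omega\cap H_0$ and $u\le0$. Since $t=J(\lambda v_1,z)$, the points $\zeta'$, $\zeta$ and $2\zeta-\zeta'$ lie on a horizontal line. Moreover $Q(2\zeta-\zeta')\le1$. Hence
$$u(\zeta)\le\tfrac12u(\zeta')\le-h/4<v(\zeta).$$

{\bf Step 3.} Proposition \ref{comparison}, together with \eqref{detv} and \eqref{volA}, yields
$$\int_\Omega\Sma(u)\ge\int_A\Sma(v)\ge ch^m\,\frac{(T^2+\tau^2)\min\{T,\tau\}}{VT^2}\ge ch^m\,\frac\tau V.$$
The proposition follows.\qed

{\it Proof of Theorem \ref{T3}.} Fix $\xi$ with $h=-u(\xi)>0$, and take $v_i$, $V$ and $\tau$ from Proposition \ref{ellipsoid}. If $n=1$, then $\tau=2V$, and the assertion follows from \eqref{compar}.

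Let $n\ge2$. Put $D=\diam_{HS}(\Omega)$, $a=\min_i|v_i|$ and $p=\nabla_Hu(\xi)$. The set $K_\xi$ contains the ball $\{|v|<a\}$, and $p\cdot v\le h$ on $K_\xi$. Thus $a|p|\le h$.

The Pfaffian of $[J(v_i,v_j)]$ has absolute value $2^nV$. Each of its terms has $n$ factors. One factor involves a fixed shortest semi-axis and is at most $aD$ in absolute value. We bound a second factor by $\tau$ and each remaining one by $D^2$. Hence $V\le C\tau aD^{2n-3}$, and
$$h^{2n-1}|p|\le\frac{h^{2n}}a\le CD^{2n-3}\int_\Omega\Sma(u).$$
Lemma \ref{integrate} and \eqref{compar} complete the proof.\qed

\subsection{The Kor\'anyi ball in the first Heisenberg group}

Let $n=1$ and $\rho=|z|^4+t^2-1$. This function is Euclidean convex. Identifying $z$ with $x+iy$, one computes
\begin{equation}\label{rho}
X_1\rho+iX_2\rho=4z(|z|^2-it),\qquad S_\rho=12|z|^2I.
\end{equation}
The next formula is Garofalo's identity \cite[Corollary 1.2]{Ga} in the case of the ball. We verify it for $C^2$ functions.

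\begin{lemma}\label{flux}
Let $u\in C^2(\overline B)$ vanish on $\partial B$, and write $\nabla u=g\nabla\rho$ on $\partial B$. With $\phi=\arg z$,
$$\int_B\Sma(u)=24\int_{\partial B}g^2|z|^2\,d\phi\,dt.$$
On $\partial B\cap\{x>0\}$ one has $d\phi\,dt=x^{-1}dy\,dt$.
\end{lemma}

{\it Proof.} Put $F_j=X_ju$ and $\Psi_u=(F_1\,dF_2-F_2\,dF_1)\wedge\theta$. Since $d\theta=4\,dx\wedge dy$, every smooth $u$ satisfies
\begin{align*}
d\Psi_u&=2(\det S_u+4u_t^2)\,{\rm vol}-4\,du\wedge du_t\wedge\theta,\\
d(u_t\,du\wedge\theta)&=-du\wedge du_t\wedge\theta-4u_t^2\,{\rm vol}.
\end{align*}
Thus $2\int_B\Sma(u)=\int_{\partial B}(\Psi_u-4u_t\,du\wedge\theta)$. This extends to $C^2(\overline B)$ by approximation.

If $u$ vanishes on $\partial B$, then $du=0$ and $\Psi_u=g^2\Psi_\rho$ as forms on $\partial B$. Write $|z|^2=\cos\psi$ and $t=\sin\psi$ there. By \eqref{rho},
$$\Psi_\rho=16|z|^2(d\phi-d\psi)\wedge(dt+2|z|^2d\phi)=48|z|^2\,d\phi\wedge dt.$$
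The last assertion follows from $y=|z|\sin\phi$.\qed

{\it Proof of \eqref{log}.} After a rotation, $\xi=(r_0,0,t_0)$ with $0\le r_0<\ell:=(1-t_0^2)^{1/4}$. Put $h=-u(\xi)$. As in \cite[Section 5]{GM}, convexity on the horizontal segment from $(-\ell,0,t_0)$ to $\xi$ gives
\begin{equation}\label{half}
u(\zeta_r)\le-h/2,\qquad\zeta_r=(r,0,t_0),\quad0\le r\le r_0.
\end{equation}

{\bf Step 1.} By \eqref{half} with $r=0$, we have $u\le-h/4$ on the disc $\{|z|\le\ell/2,\ t=t_0\}$. Each point of this disc is joined to $\partial B$ by a vertical segment of length at most $1-|t_0|\le\ell^4$. The Cauchy--Schwarz inequality on these segments gives
\begin{equation}\label{pole}
\int_B\Sma(u)\ge12\int_Bu_t^2\ge ch^2\ell^{-2}.
\end{equation}

{\bf Step 2.} Let $0<r<r_0$ and $0<y<\ell^3/20$. There is a unique point $\eta=(x,y,t_0-2ry)\in\partial B$ with $x>0$. Indeed, the equation of $\partial B$ prescribes $|z|$, with $\bigl||z|^4-\ell^4\bigr|\le8\ell y$. It follows that
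$$\ell/2\le|z|\le2\ell,\qquad|x-\ell|\le9y/\ell^2.$$
The segment from $\zeta_r$ to $\eta$ is horizontal. Put $P=\nabla\rho(\eta)\cdot(\eta-\zeta_r)>0$. Convexity of $u$ on this segment and \eqref{half} give $g(\eta)P\ge h/2$. Taylor's formula for $\rho$ on the same segment and \eqref{rho} give
$$P\le\ell^4-r^4+24\ell^2\bigl((x-r)^2+y^2\bigr)\le C\bigl(\ell^3(\ell-r)+y^2/\ell^2\bigr).$$
The map $(r,y)\mapsto(y,t_0-2ry)$ is injective and has Jacobian $2y$. By Lemma \ref{flux},
\begin{equation}\label{side}
\begin{split}
\int_B\Sma(u)&\ge ch^2\int_0^{r_0}\!\int_0^{\ell^3/20}\frac{\ell y\,dy\,dr}{\bigl(\ell^3(\ell-r)+y^2/\ell^2\bigr)^2}\\
&\ge ch^2\int_0^{r_0}\frac{dr}{\ell-r}=ch^2\log\frac\ell{\ell-r_0}.
\end{split}
\end{equation}

{\bf Step 3.} Since $|\nabla_H\rho|\le4$ on $B$, we have $\ell^3(\ell-r_0)\le|\rho(\xi)|\le4\dist(\xi,\partial B)$. Also $\dist(\xi,\partial B)\le1$. Therefore
$$0<\log\frac2{\dist(\xi,\partial B)}\le\log\frac\ell{\ell-r_0}+\log\frac8{\ell^4}.$$
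As $\log(8/\ell^4)\le C\ell^{-2}$, adding \eqref{pole} and \eqref{side} proves \eqref{log}.\qed

\section{Examples: sharpness of the results}\label{sec5}

\subsection{Optimality of the constant}

Write $z=(x,y)\in\R\times\R^{m-1}$. For $0<\delta<1/4$ put
$$Z=(-\sqrt\delta,\delta)\times\{|y|<1\},\qquad g(z)=\max\{|y|,-x/\sqrt\delta\}-1,\qquad\ell_0(x)=x/\delta-1.$$
Then $Z=\{g<0,\ \ell_0<0\}$, and $\diam Z\to2$ as $\delta\to0$. Let $\Delta(a,p)$ be the convex hull of $\{0\}\times\{|y|\le a\}$ and the two points $pe_1$ and $-ae_1/\sqrt\delta$. Its volume is
\begin{equation}\label{double}
\Leb^m(\Delta(a,p))=\frac{\omega_{m-1}}m\,a^{m-1}\bigl(p+a/\sqrt\delta\bigr).
\end{equation}

{\it Proof of Theorem \ref{T2}\,{\rm(i)}.} Take $\Omega={\rm Pr}_1^{-1}(Z)$ and $u=\max\{g,\ell_0\}\circ{\rm Pr}_1$. Then $\diam_{HS}(\Omega)=\diam Z$ and $\partial_Hu(\Omega)\subset\Delta(1,1/\delta)$. The slicing measure is thus at most $\omega_{m-1}(1+\sqrt\delta)/(m\delta)$.

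For $0\le s\le\delta$ we have $|u(\exp(se_1))|^m=(1-s/\delta)^m$. So the Lipschitz constant of $|u|^m$ is at least $m/\delta$. Also $|u|=1$ at a point within distance $\delta$ of $\partial\Omega$. Both assertions follow as $\delta\to0$.\qed

For (ii) we need near equality in Proposition \ref{gradient} along a whole path to the boundary. We introduce vertical variables which switch between lower and steeper versions of the preceding example. They are almost constant on each slice, but can be changed along very short looping paths.

\medskip
{\it Proof of Theorem \ref{T2}\,{\rm(ii)}.} Fix $\delta$, $\vartheta\in(1/2,1)$ and $N\ge1$. Constants may depend on these three numbers. We then choose, in this order, small $\eta,r>0$, a large $R$, and a small $\sigma>0$.

{\bf Step 1. The function.} Put $h_k=\vartheta^k$ for $k\ge-1$. For $0\le k\le N$ let
$$p_k=\frac{h_k^{1-m}}\delta,\qquad x_k=\delta(1-\vartheta)\sum_{j=0}^{k-1}\vartheta^{jm},\qquad\ell_k(x)=-h_k+p_k(x-x_k).$$
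The slopes $p_k$ increase, and $\ell_{k-1}(x_k)=\ell_k(x_k)$. The zero $x_*=x_N+\delta\vartheta^{Nm}$ of $\ell_N$ satisfies
\begin{equation}\label{xstar}
x_*<\delta,\qquad x_*\le\delta\Bigl(\frac{1-\vartheta}{1-\vartheta^m}+\vartheta^{Nm}\Bigr).
\end{equation}
Let $\beta:\R\to[0,1]$ be smooth, with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Put $\Lambda=3+\max_k\sup_Z|\ell_k|$. For $(z,t)\in\R^m\times\R^N$ define $\varphi_0=h_{-1}g$, $\psi_0=\ell_0$, and
$$\varphi_k=h_{k-1}g-\Lambda\bigl(1-\beta(t_k)\bigr),\qquad\psi_k=\ell_k-\Lambda\bigl(1-\beta(t_k-2)\bigr)\qquad(1\le k\le N).$$
Finally let
$$F=\max\bigl\{\varphi_0,\dots,\varphi_N,\ \psi_0,\dots,\psi_N,\ |t|^2/R^2-2\bigr\}+\eta|z|^2.$$
We call an entry {\it active} where it attains the maximum. We have $F(0,0)=-1$, and $O=\{F<0\}$ is contained in $Z\times\{|t|<2R\}$. For $k\ge1$ and $z\in Z$, the entry $\psi_k$ can be active only if $t_k>2$.

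{\bf Step 2. The group.} For $1\le k\le N$ let $z^k=((x_{k-1}+x_k)/2,0)$. For small $r$, the closed balls of radius $r$ about the $z^k$ are disjoint and lie in $Z$. Moreover $\max\{h_{k-1}g,\ell_k\}<\ell_{k-1}$ on the $k$-th ball, since this holds at its center.

Fix a circle $\gamma$ through $0$ in the open unit ball of $\R^m$. Fix a smooth vector field $b$, compactly supported in that ball, with $\int_\gamma b\cdot dz=1$. Put
$$A_k(z,t)=\beta(t_{k-1}-3)\,r^{-1/2}\,b\bigl((z-z^k)/r\bigr),$$
omitting the first factor when $k=1$. On the support of $A_k$ we have $\psi_{k-1}=\ell_{k-1}$. Hence
\begin{equation}\label{inactive}
\text{neither $\varphi_k$ nor $\psi_k$ is active on the support of $A_k$.}
\end{equation}
Let $\mathcal K=\overline Z\times\{|t|\le3R\}$. Choose polynomial maps $P_k$ with $\|P_k-A_k\|_{C^1(\mathcal K)}\le\sigma$, where $P_1$ depends only on $z$ and $P_k$ only on $(z,t_{k-1})$. Consider the vector fields
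$$Y_v=v\cdot\nabla_z+\sum_{k=1}^N(P_k\cdot v)\,\partial_{t_k},\qquad v\in\R^m.$$

We lift them to a Carnot group in the standard way. Give weight one to the coordinates of $z$. Successively give $t_k$ a positive integer weight larger than the weighted degree of $P_k$. Each $Y_v$ then lowers weighted degrees. So all brackets of length greater than the largest weight $s$ vanish. The fields generate a finite-dimensional nilpotent Lie algebra. Its elements are triangular, hence complete.

By the Lie--Palais theorem, this integrates to a right action of the free Carnot group $\G$ of rank $m$ and step $s$. The orbit map $\Theta:\G\to\R^{m+N}$ of the origin satisfies
$$\Theta(\xi\exp v)=e^{Y_v}(\Theta(\xi)).$$
Set $\Omega=\Theta^{-1}(O)$ and $u=F\circ\Theta$. Then $u$ is continuous, vanishes on $\partial\Omega$, and equals $-1$ at the identity $e$. Also $\diam_{HS}(\Omega)\le\diam Z$.

{\bf Step 3. Convexity.} Consider an integral curve of $Y_v$, $|v|=1$, starting in $O$, for as long as $z\in Z$. While it remains in $\mathcal K$, each $t_k$ changes by at most $2r^{1/2}\|b\|_\infty+3\sigma$. Thus, for small $r$ and $\sigma$,
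\begin{equation}\label{slow}
\text{$t$ stays at distance less than $1/2$ from its initial value,}
\end{equation}
and the curve does remain in $\mathcal K$.

Along the curve $|\dot t|+|\ddot t|\le C_r$, with $C_r$ independent of $R$ and of $\sigma\le1$. If $k\ge1$ and $\varphi_k$ or $\psi_k$ is active at some point, then \eqref{inactive} gives $|\dot t_k|+|\ddot t_k|\le C_r\sigma$ there. Each entry is a convex function of $z$ plus a smooth function of $t$. At a point where the entry is active, the first two derivatives of its $t$-part along the curve are therefore bounded by $C_r(\sigma+1/R)$. We choose $R$ and $\sigma$ so that this is at most $\eta$.

The term $\eta|z|^2$ has second derivative $2\eta$. Hence the restriction of $F$ to the curve has a local supporting line at every point, and so it is convex. Since $Z$ is convex, both $\Omega$ and $u$ are $H$-convex.

{\bf Step 4. The slicing measure.} Fix $\xi\in\Omega$. Let $k$ be the largest index for which $\psi_k$ is active somewhere on $\Theta(\Omega_\xi)$, with $k=0$ if there is none. If $k\ge1$, then $t_k>1$ on all of $\Theta(\Omega_\xi)$ by \eqref{slow}. As $g<0$ there, we get $\varphi_k=h_{k-1}g>\varphi_j$ for $j<k$.

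Thus the only entries that can be active on $\Theta(\Omega_\xi)$ are $\psi_j$ with $j\le k$, $\varphi_j$ with $j\ge k$, and the last entry. The subgradients of their $z$-parts all lie in $\Delta_k=\Delta(h_{k-1},p_k)$. If $p\in\partial_Hu(\Omega_\xi)$ and $|v|=1$, then $p\cdot v$ is at most the one-sided derivative of $F$ along $Y_v$ at the corresponding point. By Step 3,
$$p\cdot v\le\max_{q\in\Delta_k}q\cdot v+5\eta.$$
So $p$ lies within $5\eta$ of $\Delta_k$. Now \eqref{double} gives
\begin{equation}\label{mass}
\Leb^m_{HS}(\partial_Hu(\Omega))\le\frac{\omega_{m-1}(1+\sqrt\delta)}{m\delta\vartheta^m}+C\eta.
\end{equation}

{\bf Step 5. The distance to the boundary.} Follow the $x$-axis in $Z$ from $0$ to $x_*$. At each $z^k$ insert $\lceil5r^{-1/2}\rceil$ turns around $z^k+r\gamma$. The resulting path has length at most $x_*+Cr^{1/2}$.

First solve $\dot t_k=A_k\cdot\dot z$, $t(0)=0$, along this path. The straight parts change $t$ by $O(r^{1/2})$. A turn at $z^k$ changes only $t_k$, and increases it by $r^{1/2}$ provided that $t_{k-1}\ge4$. By induction, each $t_k$ is raised in its turn to $5+O(r^{1/2})$. In particular $|t_k|\le6$ throughout, so the solution stays in the interior of $\mathcal K$ for large $R$.

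By continuous dependence, for small $\sigma$ the solution of $\dot t_k=P_k\cdot\dot z$ ends with $t_N>3$. At its endpoint $F\ge\psi_N=\ell_N(x_*)=0$. The horizontal lift of the path from $e$ therefore leaves $\Omega$, and
$$\dist(e,\partial\Omega)\le x_*+Cr^{1/2}.$$

Suppose that \eqref{point} holds with a constant $\kappa$ for all these examples. Letting $\eta,r\to0$ and using \eqref{xstar} and \eqref{mass}, we find
$$1\le\kappa\Bigl(\frac{1-\vartheta}{1-\vartheta^m}+\vartheta^{Nm}\Bigr)(\diam Z)^{m-1}\,\frac{\omega_{m-1}(1+\sqrt\delta)}{m\vartheta^m}.$$
Let $\delta\to0$, then $N\to\infty$, and finally $\vartheta\to1$. This gives $\kappa\ge\kappa_m$.\qed

\subsection{Optimality of the linear rate for $n\ge2$}\label{sec52}

For $0<\delta<1/4$ consider the convex function $u=e^{-x_1/\delta}+|z|^2+t^2-1$ on $\Hh^n$. The set $\Omega=\{u<0\}$ lies in the half $\{x_1>0\}$ of the Euclidean unit ball, and $0\in\partial\Omega$. At $\xi=(\delta e_1,0)$ we have $u(\xi)\le-1/2$ and $\dist(\xi,\partial\Omega)\le\delta$. Moreover
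$$[X_iX_ju]=\delta^{-2}e^{-x_1/\delta}e_1\otimes e_1+O(1),$$
so $\int_\Omega\det[X_iX_ju]\le C_n/\delta$. Hence the distance in \eqref{MA} cannot be replaced by any quantity $o(\dist(\xi,\partial\Omega))$, even for subdomains of a fixed ball.

\subsection{Optimality of the logarithmic rate for $n=1$}

The construction uses the automorphisms $(x,y,t)\mapsto(\lambda x,\lambda^{1/2}y,\lambda^{3/2}t)$ of $\Hh^1$, centered at the boundary point $(1,0,0)$.

\medskip
{\it Proof of the second part of Theorem \ref{T4}.}

{\bf Step 1.} Let $\varphi\ge0$ be smooth, supported in $(-1,1)^3$, and equal to one on $[-1/2,1/2]^3$. Put
\begin{align*}
\varphi_\lambda(x,y,t)&=\varphi\Bigl(\frac{x-1}\lambda,\frac y{\lambda^{1/2}},\frac{t+2y}{\lambda^{3/2}}\Bigr),\\
R_\lambda&=\{|x-1|\le\lambda,\ |y|\le\lambda^{1/2},\ |t+2y|\le\lambda^{3/2}\}.
\end{align*}
Then $\varphi_\lambda$ is supported in $R_\lambda$, and $\varphi_{4\lambda}=1$ on $R_\lambda$. The function $\varphi_\lambda$ is obtained from $\varphi$ by one of the above automorphisms and a left translation. Hence
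$$|S_{\varphi_\lambda}(v,v)|\le C\bigl(v_1^2/\lambda^2+v_2^2/\lambda\bigr),\qquad v\in\R^2.$$
On $R_\lambda$ we have $\rho=O(\lambda)$, $X_1\rho=4+O(\lambda)$ and $X_2\rho=O(\lambda^{1/2})$. So, for $\lambda$ at most a small absolute constant $\lambda_*$, formula \eqref{rho} gives
$$S_{e^{\rho/\lambda}}(v,v)\ge c\Bigl(\frac{|v|^2}\lambda+\frac{(\nabla_H\rho\cdot v)^2}{\lambda^2}\Bigr)\ge c'\Bigl(\frac{v_1^2}{\lambda^2}+\frac{v_2^2}\lambda\Bigr)\qquad\text{on }R_\lambda.$$
The function $e^{\rho/\lambda}$ is convex everywhere. Thus there is an absolute $\eps\in(0,1/2)$ such that $e^{\rho/\lambda}-1-\eps\varphi_\lambda$ is $H$-convex for all $\lambda\le\lambda_*$.

{\bf Step 2.} Let $\delta>0$ be small, $\xi=(1-\delta,0,0)$ and $\lambda_k=4^k\delta$. Let $N$ be the largest integer with $\lambda_{N+1}\le\lambda_*$. Define
$$w_0=e^{\rho/\lambda_0}-1,\qquad w_k=e^{\rho/\lambda_k}-1-\eps\varphi_{\lambda_k}\quad(1\le k\le N).$$
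These functions are $H$-convex and nonpositive on $\overline B$, and $w_k(\xi)\le-\eps$ for all $k$. Put
$$G=\frac2{\lambda_N}+\sum_{k=0}^{N-1}\frac2{\lambda_k}\,\varphi_{\lambda_{k+2}}.$$
We claim that
\begin{equation}\label{below}
\max_kw_k\ge\tfrac12G\rho\qquad\text{on }\overline B.
\end{equation}
Outside $R_{\lambda_N}$ this follows from $w_N\ge\rho/\lambda_N$. For a point of $R_{\lambda_N}$, take the least $k\ge0$ such that it lies in $R_{\lambda_{k+1}}$. At that point $w_k\ge\rho/\lambda_k$ and $G\ge2/\lambda_k$. This proves \eqref{below}.

The set $\partial B\cap R_\lambda$ has $d\phi\,dt$-measure at most $C\lambda^2$. Consequently
\begin{equation}\label{Gsq}
\int_{\partial B}G^2|z|^2\,d\phi\,dt\le C+C\sum_{0\le j\le k<N}\frac{\lambda_j^2}{\lambda_j\lambda_k}\le C\log\frac1\delta.
\end{equation}

{\bf Step 3.} It remains to smooth the maximum and prescribe its boundary slope. For $v=G\rho+\Lambda\rho^2$ we have
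\begin{align*}
S_v={}&(G+2\Lambda\rho)S_\rho+2\Lambda\,\nabla_H\rho\otimes\nabla_H\rho\\
&+\nabla_HG\otimes\nabla_H\rho+\nabla_H\rho\otimes\nabla_HG+\rho S_G.
\end{align*}
On the compact set $\partial B\cap R_{\lambda_*}$ the matrix $GS_\rho$ is positive definite. For large $\Lambda$ it follows that $S_v>0$ on this set, and hence near it. Outside $R_{\lambda_*}$ the function $G$ is a positive constant, so $S_v\ge0$ there when $|\rho|$ is small. Thus there is $\sigma\in(0,\delta)$ such that, on the collar $\{-\sigma\le\rho\le0\}$, the function $v$ is $H$-convex and $v\le\frac34G\rho$.

Let $\max_\mu$ be the usual regularized maximum: the convolution of $\max$ with a product of even mollifiers supported in $[-\mu,\mu]$. It is smooth, convex, nondecreasing in each entry, and at most $\max+\mu$. An entry more than $2\mu$ below the maximum can be omitted, and for a single entry $\max_\mu$ is the identity. On the collar define
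$$u={\max}_\mu\{w_0-3\mu,\dots,w_N-3\mu,\ v\}.$$
On $\{\rho<-\sigma\}$ use the same formula without $v$.

For small $\mu$, inequality \eqref{below} shows that $v$ can be omitted near $\{\rho=-\sigma\}$. Thus $u\in C^\infty(\overline B)$ is $H$-convex. Near $\partial B$ we have $u=v$. So $u=0$ and $\nabla u=G\nabla\rho$ on $\partial B$. Since $\rho(\xi)\le-\delta$, we also have $u(\xi)\le-\eps$.

Finally, $\dist(\xi,\partial B)\le\delta$. Lemma \ref{flux} and \eqref{Gsq} give
$$\int_B\Sma(u)\le C\log\frac1\delta\le C\log\frac2{\dist(\xi,\partial B)}.$$
The functions $u/\eps$, for a sequence $\delta\to0$, have the required properties.\qed

\end{document}
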